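\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Improved lower and upper bounds for counting matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve both of the best known bounds on the logarithm of the number of matroids on $n$ elements. The lower bound is raised by a constant factor, and the upper bound is brought within a factor $1+o(1/n)$ of the Johnson bound.
\end{abstract}
\maketitle

\subsection*{Introduction}
A {\em matroid} on $[n]:=\{1,\ldots,n\}$ is given by a nonempty family $\BB$ of subsets of $[n]$, its {\em bases}, such that whenever $B,B'\in\BB$ and $e\in B\setminus B'$, some $f\in B'\setminus B$ has $B-e+f\in\BB$. All bases have the same size $r$, called the {\em rank}, and the other $r$-sets are the {\em non-bases}. Further terminology follows \cite{Oxley}. Let $m_n$ count the matroids on $[n]$, and let $m_{n,r}$ count those of rank $r$. We put $N:=\binom{n}{\lfloor n/2\rfloor}$. Logarithms are binary, and $\tO$ hides a factor $(\log n)^{O(1)}$.

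The first bounds on $m_n$ include those of Piff \cite{Piff} and Knuth \cite{Knuth}. Bansal, Pendavingh and van der Pol \cite{BPPentropy} used entropy to show that $\log\log m_n\leq n-\frac32\log n+\log\log n+O(1)$. The best bounds known so far are
\begin{equation}\label{old}
\frac{N}{n}\leq\log m_n\leq\Bigl(1+O\Bigl(\frac{\log^2n}{n}\Bigr)\Bigr)\frac{N}{\lceil n/2\rceil+1}.
\end{equation}
The lower bound is Knuth's argument applied to the 1980 codes of Graham and Sloane \cite{GS}. The upper bound is again due to Bansal, Pendavingh and van der Pol \cite{BPP}. They state it as $(2+o(1))N/n$, and \eqref{old} shows the error term that their proof gives. Pendavingh and van der Pol \cite{PP} later proved that $\log m_n\sim\log s_n$, where $s_n$ counts the sparse paving matroids, but this moves neither side of \eqref{old}. Much finer estimates are available when the rank is fixed; see \cite{Lee} and its references.

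Here we improve both sides of \eqref{old}, by proving that for all large $n$,
\begin{equation}\label{new}
(1+2^{-25})\frac{N}{n}\leq\log m_n\leq\bigl(1+\tO(n^{-7/6})\bigr)\frac{N}{\lceil n/2\rceil+1}.
\end{equation}

The first inequality shows that the Knuth--Graham--Sloane bound does not give the asymptotic value of $\log m_n$. It comes from binary codes of length $n$, weight $\lfloor n/2\rfloor$ and distance $4$ that exceed the Graham--Sloane bound by a constant factor. The earlier improvements on that bound that we know of \cite{PE,BSSS,EB} concern particular lengths or gain a factor $1+o(1)$. We have not optimized the constant $2^{-25}$.

The second inequality keeps the leading constant of \eqref{old}, so the asymptotic value of $\log m_n$ remains open. It does change the sign of the second-order term, and gives $\log m_n<2N/n$ for large $n$. Little more can be gained without progress on Steiner systems: if an $S(k-1,k,2k)$ exists, then $\log m_{2k}\geq\binom{2k}{k}/(k+1)$.

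\subsection*{The Johnson Graph.}
The distance between two sets is $d(x,y):=|x\triangle y|$. The {\em Johnson graph} $J(n,r)$ has vertex set $\binom{[n]}{r}$, two sets being adjacent if they are at distance $2$. We write $J_n$ for the disjoint union of $J(n,0),\ldots,J(n,n)$, and $\Gamma(X)$ for the set of vertices that have a neighbour in $X$. A set is {\em even} or {\em odd} according to its size. All colourings are proper.

We need three standard facts, in which $0<r<n$. First, each stable set of $J(n,r)$ is the set of non-bases of a sparse paving matroid (see \cite[Lemma 8]{BPP}). Since subsets of stable sets are stable, it follows that
\begin{equation}\label{knuth}
\log m_n\geq\log s_n\geq|S|\quad\text{for every stable set $S$ of $J(n,r)$.}
\end{equation}
Second, an $(r-1)$-set lies in at most one member of a stable set $S$. This gives the {\em Johnson bound}
$$|S|\leq h_{n,r}:=\frac1r\binom{n}{r-1}=\frac{1}{n-r+1}\binom nr=\frac1{n+1}\binom{n+1}{r}.$$
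Applying it also to the complements of the members of $S$, we see that $S$ contains at most a fraction $2/n$ of the vertices. Third, $x\mapsto\sum_{i\in x}i \bmod n$ is an $n$-colouring of $J_n$ \cite{GS}.

A {\em $q$-colouring of $J_n$ with defect $\delta$} is a $q$-colouring of the graph that remains after deleting at most $\delta2^n$ vertices. For the lower bound, we will find such a colouring with negligible defect and with $q/n$ bounded below $1$.

\subsection*{Saving One Colour.}
Let $k$ be even. A {\em marked colouring} of $J_k$ is a colouring $c$ with colours $\Z_{k-1}\cup\{\infty\}$ in which only odd sets receive $\infty$. We put
$$R(c):=c^{-1}(\infty),\qquad R^+(c):=R(c)\cup\Gamma(R(c)).$$
Our aim is to make $R(c)$ very small by repeatedly doubling $k$.

View subsets of $[2k]$ as pairs $(x,y)$ of subsets of $[k]$. An odd pair has one odd half $u$ and one even half $v$. Given $c$, let $Z$ be the set of odd pairs for which $u\in\Gamma(R(c))$ and $c(u)=c(v)$.

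On even sets, the next proof is the known partitioning construction for constant weight codes \cite{PE,BSSS,EB}. On odd sets, it applies the classical prolongation of a Latin square along a transversal, but only near $R(c)$.

\begin{lemma}\label{double}
Let $c$ be a marked colouring of $J_k$.
\begin{enumerate}
\item[(i)] Adjacent members of $Z$ differ by one element in each half.
\item[(ii)] If $R'\subseteq Z$ contains exactly one end of each edge within $Z$, then $J_{2k}$ has a marked colouring $c'$ with $R(c')=R'$.
\item[(iii)] $J_{2k}$ has a marked colouring $c'$ such that $x\in R^+(c)$ and $d(y,R^+(c))\leq1$ for all $(x,y)\in R(c')$.
\end{enumerate}
\end{lemma}
\proof
An edge of $J_{2k}$ either fixes one half and moves the other along an edge of $J_k$, or changes each half by one element. Divide the pairs $(x,y)$ into four classes by the parities of $x$ and $y$. Then the edges within a class are exactly those of the first kind.

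If both halves are even, colour $(x,y)$ by $c(x)+c(y)\in\Z_{k-1}$. If both are odd, identify the $k$ colours of $c$ with $\Z_k$ and use the sum in that group. Taking these two palettes disjoint, we have coloured all even pairs with $2k-1$ colours.

For an odd pair with odd half $u$ and even half $v$, define
$$\phi(u,v):=\begin{cases}2c(v)&\text{if }u\in R(c),\\ \infty&\text{if }u\in\Gamma(R(c))\text{ and }c(u)=c(v),\\ c(u)+c(v)&\text{otherwise,}\end{cases}$$
with arithmetic in $\Z_{k-1}$. We check that $\phi$ is proper on each of the two odd classes. For fixed $u$, it is an injective function of $c(v)$, because $k-1$ is odd. Now fix $v$, and let $u,u'$ be adjacent. If neither is in $R(c)$, then $c(u)\neq c(u')$ gives $\phi(u,v)\neq\phi(u',v)$. If $u\in R(c)$, then $u'\in\Gamma(R(c))$, so that $\phi(u',v)$ is either $\infty$ or $c(u')+c(v)\neq2c(v)$.

As $Z=\phi^{-1}(\infty)$, this proves (i). For (ii), give the two odd classes disjoint copies of $\Z_{k-1}$, use one more colour on the stable set $Z\setminus R'$, and keep $\infty$ for the stable set $R'$. This uses $2k-1$ colours besides $\infty$. No edge joins an even pair to an odd pair, so these can be the same $2k-1$ colours as before.

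For (iii), let $R'$ consist of those $(x,y)\in Z$ with $x$ odd that have a neighbour $(x',y')\in Z$. By (i), this set satisfies the hypothesis of (ii). Moreover $y'$ is odd, so that $x,y'\in\Gamma(R(c))$ and $d(y,y')=1$.
\endproof

To benefit from iterating (iii), we need a colouring for which a typical set has distance more than $3$ from $R^+(c)$.

\begin{lemma}\label{base}
There is a marked colouring $c'$ of $J_{16}$ such that $g(z):=\min\{d(z,R^+(c')),5\}$ has mean at least $3+\frac1{16}$ over all $z\subseteq[16]$.
\end{lemma}
\proof
We begin with a marked colouring $c$ of $J_8$. As $J_2$ has a marked colouring, two applications of Lemma \ref{double} give a $7$-colouring of the even sets. For the triples, identify $[8]$ with $\Z_7\cup\{*\}$. The eight triples
$$124,\quad356,\quad016,\quad025,\quad034,\quad{*}13,\quad{*}26,\quad{*}45$$
form a stable set, and they represent the eight orbits of $\Z_7$ acting by translation. So the translates of this stable set give a $7$-colouring of $J(8,3)$, and by complementation one of $J(8,5)$. The graphs $J(8,1)$ and $J(8,7)$ are cliques, and we use all eight colours on each. We may do this so that $c(\{1\})=c([8]-1)=c(\emptyset)=c([8])$. Then $\Gamma(R(c))$ consists of the sets of size $1$ or $7$ whose colour is not $\infty$.

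Call $(|x|,|y|)$ the {\em type} of $(x,y)$. By Lemma \ref{double}(i), the types of the two ends of an edge within $Z$ form a column of the array
$$\begin{array}{cccc|cccc}
(1,0)&(1,2)&(7,8)&(7,6)&(0,7)&(1,8)&(7,0)&(8,1)\\
(0,1)&(2,1)&(8,7)&(6,7)&(1,6)&(2,7)&(6,1)&(7,2)
\end{array}$$
Let $R'$ consist of the members of $Z$ whose type is in the top row, and take $c'$ from Lemma \ref{double}(ii).

A {\em corner} is a pair $(x,y)$ with $x,y\in\{\emptyset,[8]\}$, and it is {\em mixed} if $x\neq y$. Members of $R'$ of the first four types have size $1$, $3$, $13$ or $15$, and so do their neighbours. All of these lie within distance $3$ of a corner that is not mixed. For each of the last four types, the condition $c(u)=c(v)$ leaves exactly one member of $R'$. It is obtained from a mixed corner by adding or removing the element $1$ in one half, and we call it {\em special}. Hence every member of $R^+(c')$ lies within distance $3$ of a corner.

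Let $\kappa(z)\leq8$ be the distance from $z$ to the nearest corner. We have shown that $g\geq\kappa-3$, and the mean of $\kappa$ is
$$2\cdot2^{-8}\sum_{i=0}^8\binom8i\min\{i,8-i\}=\frac{93}{16}.$$
Suppose next that $z$ differs from some mixed corner in at most three elements of each half, none of them the element $1$. As $\sum_{i\leq3}\binom7i=64$, this holds for a fraction $2(64/256)^2=\frac18$ of all $z$. The two special vertices next to this corner are then at distance $\kappa(z)+1$ from $z$, and every other corner is at distance at least $\kappa(z)+2$. As $\kappa(z)\leq6$, we get $g(z)\geq\kappa(z)-1$. So the mean of $g$ is at least $\frac{93}{16}-3+\frac28=\frac{49}{16}$.
\endproof

\begin{lemma}\label{one}
If $k\geq16$ is a power of two, then $J_k$ has a $(k-1)$-colouring with defect $e^{-k/51200}$.
\end{lemma}
\proof
Write $k=16t$, split each $z\subseteq[k]$ into blocks $z_1,\ldots,z_t\subseteq[16]$, and put $\Phi(z):=\sum_ig(z_i)$. Then $|\Phi(z)-\Phi(z')|\leq d(z,z')$. We claim that $J_k$ has a marked colouring $c$ with $\Phi\leq3t-3$ on $R^+(c)$.

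For $t=1$, take the colouring of Lemma \ref{base}. If the claim holds for $t$, then Lemma \ref{double}(iii) gives a marked colouring $c'$ of $J_{2k}$ with $\Phi\leq2(3t-3)+1$ on $R(c')$. Hence $\Phi\leq6t-3$ on $R^+(c')$, which is the claim for $2t$.

Now delete $R(c)$. For uniformly random $z$, the $g(z_i)$ are independent, lie in $[0,5]$, and have mean at least $3+\frac1{16}$. Hoeffding's inequality gives
$$\Pr(z\in R(c))\leq\Pr(\Phi(z)\leq3t)\leq\exp\Bigl(-\frac{2(t/16)^2}{25t}\Bigr)=e^{-k/51200},$$
as required.
\endproof

\subsection*{Saving Many Colours.}
A product of many copies of the colouring of Lemma \ref{one} saves one colour per block, but the defects add up. The following product tolerates one defective block, at the price of a few colours. Like the constructions in \cite{Phelps,KP}, it uses the parity checks of a Hamming code to tell the blocks apart. We reserve four of the syndromes, to be shared by all blocks when they come close to a deleted vertex.

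\begin{lemma}\label{amplify}
Suppose that $J_k$ has a $q$-colouring with defect $\delta$, where $2\leq k\leq3q$, and let $T\geq8$ be a power of two. Then $J_{(T-4)k}$ has a $Tq$-colouring with defect $T^2k^4\delta^2$.
\end{lemma}
\proof
Let $c$ be the given colouring, with colours $\Z_q$, and let $B$ be the set of deleted vertices. Let $B'$ be the union of $B$ and the odd sets at distance $1$ from a member of $B$. Call $u\subseteq[k]$ {\em risky} if $d(u,B)\leq2$. At most a fraction $k^2\delta$ of all sets are risky.

Let $A$ be a vector space of size $T$ over $\mathbb{F}_2$, and let $A_0$ be a subspace of size $4$. As $k\leq3q$, there is a colouring $c_0$ of the whole of $J_k$ with colours $\Z_q\times(A_0\setminus\{0\})$. For $\lambda\in A\setminus A_0$, define $\psi_\lambda:2^{[k]}\to\Z_q\times A$ by
$$\psi_\lambda(u):=\begin{cases}c_0(u)&\text{if }u\in B',\\(c(u),|u|\lambda)&\text{otherwise.}\end{cases}$$
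The two cases use disjoint sets of colours, so $\psi_\lambda$ is a colouring of $J_k$.

Let $u$ be odd and $v$ even, with $d(u,v)=1$, and consider the $A$-coordinate of $\psi_\lambda(u)-\psi_\lambda(v)$. If $u\notin B'$, then $v\notin B'$ and this coordinate is $\lambda$. If $u\in B'$, then it lies in $A_0$, and both $u$ and $v$ are risky.

Split each $x\subseteq[(T-4)k]$ into blocks $x_\lambda\subseteq[k]$, indexed by $\lambda\in A\setminus A_0$, and give it the colour $\sum_\lambda\psi_\lambda(x_\lambda)$. Delete all $x$ with at least two risky blocks. These form a fraction at most $T^2(k^2\delta)^2$ of the vertices.

Suppose that adjacent sets $x,x'$ have the same colour. As each $\psi_\lambda$ is proper, they differ by one element in each of two blocks $\lambda\neq\lambda'$. The resulting changes in the $A$-coordinate lie in $\{\lambda\}\cup A_0$ and $\{\lambda'\}\cup A_0$. They sum to zero, so they are equal, and hence both lie in $A_0$. But then $x_\lambda$ and $x_{\lambda'}$ are risky, and $x$ was deleted.
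\endproof

\begin{lemma}\label{many}
For large $n$, the graph $J_n$ has a colouring with defect $n^{-199}$ that uses at most $(1-2^{-25}+o(1))n$ colours.
\end{lemma}
\proof
Put $k_0:=2^{24}$, $q_0:=k_0-1$, $\delta_0:=2^{-470}$ and $T_i:=2^{28+i}$, and define
$$k_{i+1}:=(T_i-4)k_i,\qquad q_{i+1}:=T_iq_i,\qquad\delta_{i+1}:=T_i^2k_i^4\delta_i^2.$$
The ratio $q_i/k_i$ increases with $i$, so $k_i\leq3q_i$ throughout. Also $e^{-k_0/51200}<\delta_0$. By Lemmas \ref{one} and \ref{amplify}, each $J_{k_i}$ has a $q_i$-colouring with defect $\delta_i$. From $\sum_i4/T_i=2^{-25}$ we obtain
$$\frac{q_i}{k_i}\leq\frac{1-2^{-24}}{1-2^{-25}}<1-2^{-25}.$$
Moreover $\log k_i\leq24+28i+\binom i2$, so $\log(T_i^2k_i^4)\leq152+112i+2i^2$. Therefore, for every $j$,
$$2^{-j}\log\delta_j\leq-470+\sum_{i\geq0}\frac{152+112i+2i^2}{2^{i+1}}=-200.$$

Take $j:=\lceil\log\log n\rceil$, so that $k_j=o(n)$ and $\delta_j\leq n^{-200}$. Let $c$ be the colouring of $J_{k_j}$ just found, and let $t:=\lceil n/k_j\rceil$. Whenever all the $c(x_i)$ are defined, give $(x_1,\ldots,x_t)$ the colour
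$$\Bigl(\sum_ic(x_i),\ \sum_ii|x_i|\Bigr)\in\Z_{q_j}\times\Z_t.$$
An edge within one block changes the first coordinate, and any other edge changes the second. So this is a $tq_j$-colouring of $J_{tk_j}$ with defect $t\delta_j\leq n^{-199}$, and $tq_j\leq(1-2^{-25})(n+k_j)$. Fixing the last $tk_j-n$ coordinates in all possible ways partitions the vertices into copies of $J_n$. In one of these, the fraction of deleted vertices is at most $n^{-199}$.
\endproof

\subsection*{Encoding Matroids.}
We turn to the upper bound. In Lemmas \ref{container}--\ref{near}, $n$ is large, $n/3\leq r\leq n/2$, and all implied constants are absolute. Matroids have ground set $[n]$ and rank $r$, and $X$ denotes the set of non-bases of the matroid under consideration. We write
$$V:=\binom{[n]}r,\qquad h:=h_{n,\lfloor n/2\rfloor}=\frac{N}{\lceil n/2\rceil+1}\geq h_{n,r}.$$
We will use that for $s\geq2^n/n^{10}$, a set of size at most $(n+1)2^n$ has $2^{O(s\log n)}$ subsets of size at most $s$.

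We also use the {\em local covers} of \cite[Lemma 20]{BPP}: for each non-basis $x$ there are at most two flats such that every non-basis $y\in\{x\}\cup\Gamma(\{x\})$ satisfies $|y\cap F|>\operatorname{rank}(F)$ for one of these flats $F$. No basis satisfies such an inequality. The next lemma is the encoding of \cite{BPP,PP}, which builds on a procedure of Kleitman and Winston \cite{KW}. We need a version that applies to a part of the Johnson graph.

\begin{lemma}\label{container}
Let $Q\subseteq\binom{[n]}{r-1}$ and $W\subseteq V$, and suppose that each member of $W$ contains at least $a$ members of $Q$, where $a\geq n/4$ is an integer. Let $b\geq\max\{|Q|/a,N/n^3\}$. Then each matroid can be given one of $2^{\tO(b/n)}$ labels, so that its label determines both a set $C\subseteq W$ and the set $X\cap(W\setminus C)$. Here $|C|\leq(1+1/n)b$, and $C$ induces a graph of maximum degree less than $n/4$.
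\end{lemma}
\proof
Let each member of $W$ choose $a$ of its subsets in $Q$. For nonempty $C\subseteq W$, let $d_z$ count the members of $C$ that chose $z$. Two distinct $r$-sets share at most one $(r-1)$-set. By Cauchy--Schwarz, the average degree in $C$ is therefore at least
\begin{equation}\label{degree}
\frac1{|C|}\sum_{z\in Q}d_z(d_z-1)\geq\frac{a^2|C|}{|Q|}-a\geq\frac ab(|C|-b).
\end{equation}

Start with $C=W$. As long as $C$ violates the size bound or the degree bound, take the first vertex $x$ of maximum degree in $C$, in some fixed order. If $x$ is a basis, remove it from $C$. Otherwise {\em select} $x$, and remove it together with its neighbours.

While $|C|>(1+1/n)b$, each selection multiplies $|C|-b$ by at most $1-a/b$, by \eqref{degree}. So this stage has at most $1+(b/a)\ln(nN/b)=\tO(b/n)$ selections. Each later selection removes at least $n/4$ vertices, so there are at most $8b/n$ more.

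The label consists of the set of selected vertices and the set of flats in their local covers, with the ranks of these flats. The selected set allows us to replay the procedure, and so determines $C$. Each vertex of $W\setminus C$ was either removed as a basis, or has its status determined by the local covers.
\endproof

Call a stable set $S\subseteq V$ {\em free} for a matroid if $S\cap\Gamma(X)=\emptyset$. We show that it suffices to count matroids that have a free set of nearly the largest conceivable size. That non-bases outside $C$ constrain those inside $C$ is an idea from \cite{PP}.

\begin{lemma}\label{free}
There is a number $\mu=\tO(h/n)$ such that all but at most $2^{h+1}$ matroids have a free set of size more than $h-\mu$.
\end{lemma}
\proof
At most $2nm_{n-1}$ matroids have a loop or a coloop. This is at most $2^h$, since $\log m_{n-1}\leq(\frac12+o(1))h$ by \cite{BPP}. We disregard these matroids.

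Apply Lemma \ref{container} with $W=V$, $Q=\binom{[n]}{r-1}$, $a=r$ and $b=h$. Extend each label by the lists of all circuits and all cocircuits of size at most $n/4+1$. This takes $2\sum_{i\leq n/4+1}\binom ni=o(h/n)$ bits, so there are at most $2^L$ labels with $L=\tO(h/n)$. Put $\mu:=5(L+h/n)$, and fix a label.

A maximal clique $K$ of $J(n,r)$ consists of the $r$-sets that contain some $(r-1)$-set $z$, or of those contained in some $(r+1)$-set $z$. Call $K$ {\em hidden} if $K\setminus C$ contains no basis. This depends only on the label.

Suppose that a hidden clique $K$ of the first kind contains a basis. Then $\{e\mid z+e\in\BB\}$ is the unique cocircuit disjoint from $z$. It has at least two elements, as there are no coloops. It has at most $|K\cap C|\leq n/4+1$ elements, so it can be read from the label. For a clique of the second kind, the same holds for the unique circuit $\{e\mid z-e\in\BB\}$ contained in $z$. Thus the set of bases in a hidden clique is either empty, or equal to one particular set of size at least two.

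Let $C_1$ be the set of members of $C$ that lie in a hidden clique, and let $C_2:=C\setminus C_1$. Among the matroids with our label, each member of $C_1$ either is always a non-basis, or always has the same status as some other fixed member of $C_1$. So there are at most $2^{|C_1|/2}$ possibilities for $X\cap C_1$. Fix one of them, which fixes $X\setminus C_2$.

If $x,y$ are adjacent non-bases, then by submodularity $x\cap y$ is dependent or $x\cup y$ is not spanning. Hence $x$ and $y$ lie in a maximal clique without bases, which is hidden. It follows that no non-basis in $C_2$ is adjacent to another non-basis. In particular, $X\cap C_2$ is a stable subset of $C_3:=C_2\setminus\Gamma(X\setminus C_2)$.

Fix a maximal matching in $C_3$, say with $\nu$ edges, and let $S_0$ be the stable set of unmatched vertices of $C_3$. There are at most $3^\nu$ possibilities for the non-bases among the matched vertices. Each of them determines $X\setminus S_0$, and hence $S:=S_0\setminus\Gamma(X\setminus S_0)$. The set $S$ is free and contains $X\cap S_0$, so at most $2^{|S|}$ possibilities for $X$ remain. If there is no free set of size more than $h-\mu$, then
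$$|S|\leq\min\{h-\mu,\,|C_2|-2\nu\}\leq\tfrac15(h-\mu)+\tfrac45(|C_2|-2\nu).$$
As $\log3<\frac85$, the logarithm of the number of such matroids with our label is at most
$$\tfrac12|C_1|+\tfrac45|C_2|+\tfrac15(h-\mu)\leq h+h/n-\mu/5=h-L.$$
Summing over the labels gives at most $2^h$ further matroids.
\endproof

\subsection*{Large Stable Sets.}
The encoding of Lemma \ref{container} spends $\tO(h/n)$ bits on locating a stable set. A stable set that almost meets the Johnson bound can be located approximately with far fewer. The reason is that its indicator vector is nearly fixed by an orthogonal matrix with very small entries, so that it can be recovered from a sparse sample.

\begin{lemma}\label{net}
Let $\mu$ be as in Lemma \ref{free}. There is a family $\UU$ of at most $2^{\tO(hn^{-7/6})}$ stable sets such that every stable set $S\subseteq V$ with $|S|>h-\mu$ satisfies $|S\triangle U|=\tO(hn^{-2/3})$ for some $U\in\UU$.
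\end{lemma}
\proof
Let $S$ be such a stable set. If $r<\lfloor n/2\rfloor$, then
$$1-\frac\mu h<\frac{h_{n,r}}{h}\leq\frac{h_{n,r}}{h_{n,r+1}}=1-\frac{n-2r}{n-r+1}.$$
So in all cases $n-2r=\tO(1)$.

We work in the space $(\R^2)^{\otimes n}$ of real functions on $2^{[n]}$, with $\|f\|^2=\sum_xf(x)^2$. Define $(Df)(z):=\sum_{e\notin z}f(z+e)$, and take $f:=\one_S-\rho\one_V$, where $\rho:=|S|/|V|\leq2/n$. As $S$ is stable, $D\one_S$ is the indicator of $r|S|$ of the $rh_{n,r}$ sets of size $r-1$. On these sets, $Df$ is this indicator minus its mean. Hence
$$\|Df\|^2=r|S|\bigl(1-|S|/h_{n,r}\bigr)\leq r\mu=\tO(h).$$
On functions supported on $V$ we have $DD^\top-D^\top D=(n-2r)I$, so also
$$\|D^\top f\|^2=\|Df\|^2+(n-2r)\|f\|^2=\tO(h).$$

Let $p:=n^{-2/3}$, $\theta:=\arcsin\sqrt p$ and $G:=\exp(\theta(D^\top-D))$. As $D^\top-D$ is skew-symmetric, $G$ is orthogonal and
$$\|Gf-f\|^2\leq\theta^2\|(D^\top-D)f\|^2=\tO(hn^{-2/3}).$$
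By symmetry $G\one_V$ is constant on $V$, and by orthogonality this constant lies in $[-1,1]$. So on $V$, the functions $G\one_S-\one_S$ and $Gf-f$ differ by at most $2\rho$. We conclude that
\begin{equation}\label{fixed}
|(G\one_S)(x)-\one_S(x)|\leq\tfrac14\quad\text{for all but $\tO(hn^{-2/3})$ of the $x\in V$.}
\end{equation}

The matrix $G$ is the $n$-th tensor power of the plane rotation through $\theta$. Thus for $x,y\in V$ with $|x\setminus y|=j$,
$$G(x,y)=(-p)^j(1-p)^{n/2-j},\qquad\text{and so}\qquad|G(x,y)|\leq(1-p)^{n/2}\leq e^{-n^{1/3}/2}.$$
Fix $x\in V$, and let $\xi,\xi'$ be independent binomial variables with parameters $(r,p)$ and $(n-r,p)$. The sum of $G(x,y)^2$ over all $y\in V$ with $|x\setminus y|=j$ equals $\Pr(\xi=\xi'=j)$. Grouping these $y$ according to $y\setminus x$ partitions them into copies of $J(r,r-j)$. So if $0<j<r$, at most a fraction $2/r$ of them lie in $S$. Since $\Pr(\xi=\xi')\leq\max_j\Pr(\xi=j)=O((np)^{-1/2})=O(n^{-1/6})$, we get
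\begin{equation}\label{variance}
\sum_{y\in S}G(x,y)^2\leq\frac2r\Pr(\xi=\xi')+(1-p)^n+p^r=O(n^{-7/6}).
\end{equation}

Form $P\subseteq S$ by keeping each member independently with probability $\tau:=n^{-7/6}\log^2n$, and put $Y_x:=\tau^{-1}\sum_{y\in P}G(x,y)$. This is a sum of independent terms, each at most $\tau^{-1}e^{-n^{1/3}/2}$ in absolute value. Its mean is $(G\one_S)(x)$, and by \eqref{variance} its variance is $O(1/\log^2n)$. Bernstein's inequality gives
$$\Pr\bigl(|Y_x-(G\one_S)(x)|\geq\tfrac14\bigr)\leq e^{-\Omega(\log^2n)}.$$
By Markov's inequality, there is a choice of $P$ with $|P|\leq3\tau h$ for which this event occurs for at most $h/n$ of the $x\in V$. By \eqref{fixed}, the set $\{x\in V\mid Y_x>\frac12\}$, which depends only on $P$, differs from $S$ in $\tO(hn^{-2/3})$ vertices.

Assign such a $P$ to each $S$. At most $2^{O(\tau h\log n)}$ sets $P$ occur, and two stable sets with the same $P$ differ in $\tO(hn^{-2/3})$ vertices. Let $\UU$ contain one such stable set for each $P$ that occurs.
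\endproof

It remains to count the matroids that are served by a single member of $\UU$.

\begin{lemma}\label{near}
Let $U\subseteq V$ be stable and let $\eta\geq h/n$. At most $2^{h+\tO(\eta/\sqrt n)}$ matroids satisfy $|U\setminus\Gamma(X)|\geq h-\eta$.
\end{lemma}
\proof
Put $\Delta:=\lceil\sqrt n\rceil$, and start with $U'=U$. As long as some non-basis has at least $\Delta$ neighbours in $U'$, record it and remove these neighbours from $U'$. Only members of $\Gamma(X)$ are removed, so at the end $|U'|\geq h-\eta$. As $|U|\leq h$, at most $\eta/\Delta$ non-bases are recorded. They determine $U'$, so there are $2^{\tO(\eta/\sqrt n)}$ possibilities for $U'$. Fix one of them.

Let $W$ be the set of vertices in $V\setminus U'$ with fewer than $\Delta$ neighbours in $U'$. Then $X\subseteq U'\cup W$. Let $Q$ be the family of $(r-1)$-sets that lie in no member of $U'$, so that $|Q|=r(h_{n,r}-|U'|)\leq r(h-|U'|)$. Distinct $(r-1)$-subsets of $w\in W$ that are not in $Q$ lie in distinct neighbours of $w$ in $U'$. Hence $w$ contains at least $a:=r-\Delta$ members of $Q$, and Lemma \ref{container} applies with
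$$b:=\frac{r}{r-\Delta}(h-|U'|)+\frac N{n^3}=h-|U'|+O(\eta/\sqrt n)=O(\eta).$$
The matroid is determined by its label together with $X\cap U'$ and $X\cap C$. These take at most
$$\tO(b/n)+|U'|+(1+1/n)b=h+\tO(\eta/\sqrt n)$$
bits.
\endproof

\subsection*{Finishing Up.}
Both halves of \eqref{new} now follow quickly.

\begin{theorem}
For all sufficiently large $n$,
$$\frac{1+2^{-25}}{n}\binom{n}{\lfloor n/2\rfloor}\leq\log s_n\leq\log m_n\leq\frac{1+\tO(n^{-7/6})}{\lceil n/2\rceil+1}\binom{n}{\lfloor n/2\rfloor}.$$
In particular,
$$2^{-25}<\log\log m_n-\Bigl(n-\frac32\log n+\frac12\log\frac2\pi\Bigr)<1.$$
\end{theorem}
\proof
The colouring of Lemma \ref{many} omits at most $2^nn^{-199}=o(N)$ vertices of $J(n,\lfloor n/2\rfloor)$. So one of its colour classes contains a stable set of this graph of size at least
$$\frac{(1-o(1))N}{(1-2^{-25}+o(1))n},$$
which exceeds $(1+2^{-25})N/n$ for large $n$. The lower bound follows from \eqref{knuth}.

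For the upper bound, duality gives $m_n\leq(n+1)\max_{r\leq n/2}m_{n,r}$. If $r<n/3$, then $\log m_{n,r}\leq\binom nr\leq h$. So let $n/3\leq r\leq n/2$. By Lemma \ref{free}, all but $2^{h+1}$ matroids of rank $r$ have a free set $S$ with $|S|>h-\mu$. For each of these, Lemma \ref{net} gives a $U\in\UU$ with
$$|U\setminus\Gamma(X)|\geq|U\cap S|\geq h-\eta,$$
where $\eta=\tO(hn^{-2/3})$ depends only on $n$ and may be taken at least $h/n$. By Lemma \ref{near},
$$m_{n,r}\leq2^{h+1}+|\UU|\,2^{h+\tO(\eta/\sqrt n)}\leq2^{h+\tO(hn^{-7/6})}.$$
This proves the upper bound.

Finally, $h\leq2N/(n+2)$, so $\log m_n<2N/n$ for large $n$. The last assertion follows because $N\leq2^n\sqrt{2/(\pi n)}=(1+o(1))N$ and $\log(1+2^{-25})>2^{-25}$.
\endproof

\end{document}
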